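\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\kk}{\mathbf{k}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
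\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Var}[Thm]{Variant}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{conv}[thm]{Convention}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{note}[thm]{Notation}

\begin{document}
\title{An Arithmetic Casselman--Wallach Theorem for $(\fg,K)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which irreducible Harish-Chandra modules have integral forms with divided powers. We prove that such forms are unique and functorial, on the $K$-types of norm at most $n$, up to a fixed power of $\lcm(1,\dots,Cn)$. For regular infinitesimal characters the uniqueness is uniform in the module. In particular, we bound the torsion of integral $(\fg,K)$-cohomology and its dependence on the integral form.
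\end{abstract}

\section{Introduction}
\subsection{Background and aims}
Arithmetic structures on Harish-Chandra modules serve to normalize periods of automorphic representations. Rational structures were constructed by Harris, Harder and Januszewski (\cite{Harris}, \cite{Harder}, \cite{Jan1}). Over rings of integers there are three constructions. Harder uses parabolic induction \cite{Harder}. Hayashi defined cohomological induction over commutative rings \cite{Hay1} and proved flat base change formulas, which show that it produces forms of the modules $A_\fq(\lambda)$ \cite{Hay2}. Hayashi and Januszewski obtained projective models of these modules from twisted $\mathcal D$-modules \cite{HJ}, and Januszewski used them to define integral periods \cite{Jan2}.

A rational structure on an absolutely irreducible module is unique up to a scalar. As the introduction of \cite{HJ} stresses, an integral structure is not, and different constructions do lead to different models. Moreover, torsion appears in cohomology (\cite{Hay2}, \cite{HJ}). Three questions arise:
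\begin{enumerate}
\item[(I)] Which Harish-Chandra modules have integral structures?
\item[(II)] How much can two integral structures differ, and to what extent do homomorphisms respect them?
\item[(III)] How large is the torsion in $(\fg,K)$-cohomology, and how much does the integral cohomology depend on the choice made?
\end{enumerate}

Over $\bR$ the counterpart of an integral structure is a norm, and (II) is answered by the Casselman--Wallach theorem (\cite{Cas}, \cite{Wal} Chapter 11). In the formulation of Bernstein and Kr\"otz, any two $G$-continuous norms on a Harish-Chandra module are Sobolev equivalent (\cite{BK} Theorem 1.1). Our aim is to prove the analogous theorem at the finite places, for all of them at once, and to settle (I)--(III) in this sense. The role of $G$-continuity is played by stability under Kostant's $\bZ$-form of the enveloping algebra. Polynomial growth is replaced by divisibility into a power of $\lcm(1,\dots,Cn)$.

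Lattices stable under Kostant's form are classical for finite dimensional representations \cite{Jantzen}. Huyghe and Schmidt studied $p$-adic completions of highest weight modules with respect to this form by means of arithmetic $\mathcal D$-modules \cite{HS}. We know of no earlier general comparison theorem for lattices in Harish-Chandra modules.

\subsection{Main Results}
Let $k$ be one of the following rings, let $F$ be its field of fractions, and assume that $1/2\in k$.
\begin{itemize}
\item The \emph{global case}: $k$ is the ring of integers of a number field with finitely many primes inverted. Put $k_0=\bQ\cap k$.
\item The \emph{local case}: $k$ is the ring of integers of a finite extension of $\bQ_p$. Put $k_0=\bZ_p$.
\end{itemize}
Let $G$ be a reductive group scheme over $k$ with an involution $\theta$. The group $G^\theta$ is smooth, and its identity component $K^\circ$ is reductive (\cite{Ric}, \cite{Con} Proposition 3.1.3). Let $K\subset G^\theta$ be an open and closed subgroup with $K/K^\circ$ finite over $k$. Write $D=\Dist(G)$ for the algebra of distributions, and $D_n$ for its part of order $\leq n$. For split $G$ this is Kostant's form of $U=U(\fg_F)$ (\cite{Jantzen} II.1.12).

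A \emph{Harish-Chandra module} is a finitely generated admissible $(\fg_F,K_F)$-module. Fix a Euclidean norm on the weights of $K^\circ_{\bar F}$ which is invariant under the Weyl group, the component group and the Galois group.

\begin{note}
For a Harish-Chandra module $V$, let $V_n$ be the sum of the $K$-submodules whose weights have norm $\leq n$. For $L\subset V$, put $L_n=L\cap V_n$. For integers $C\geq1$ and $n\geq0$, put
\[\delta_C(n)=\lcm(1,2,\dots,Cn+C)^C.\]
\end{note}

\begin{defn}
A \emph{lattice} in $V$ is a $k$-submodule $L$ such that each $L_n$ is finitely generated and spans $V_n$. It is a \emph{Kostant lattice} if it is stable under $D$ and $K$. It is \emph{moderate} if $\delta_C(n)D_nL_n\subset L$ for some $C$ and all $n$.
\end{defn}

Lattices are projective over $k$, because the modules $L_n/L_{n-1}$ are. A Kostant lattice is moderate, and it is a $(\fg,K)$-module over $k$ in the sense of \cite{Hay2}. Let $X^*$ and $X_*$ be the character and cocharacter lattices of a maximal torus of $G_{\bar F}$. The \emph{infinitesimal characters} of $V$ are those of the composition factors of $V_{\bar F}$. We represent them by elements of $X^*\otimes\bar F$.

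\begin{Thm}[Existence, Section \ref{sec:lat}]\label{A}
For an irreducible Harish-Chandra module $V$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $V$ has a Kostant lattice;
\item[(b)] $V$ has a moderate lattice;
\item[(c)] the infinitesimal characters of $V$ lie in $X^*\otimes k_0$.
\end{enumerate}
\end{Thm}

\begin{defn}
An element $a\in k_0$ is \emph{tame} if there is $C$ such that $a+j$ divides $\delta_C(|j|)$ in $k$ for every integer $j\neq-a$. An element $\lambda\in X^*\otimes k_0$ is tame if $\langle\lambda,y\rangle$ is tame for all $y\in X_*$. A Harish-Chandra module is tame if all its infinitesimal characters are tame elements of $X^*\otimes k_0$.
\end{defn}

In the global case every $a\in k_0$ is tame, so tameness is just condition (c). In the local case it excludes precisely the $p$-adic Liouville numbers.

\begin{Thm}[Uniqueness, Section \ref{sec:lat}]\label{B}
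Let $V$ be a tame Harish-Chandra module.
\begin{enumerate}
\item[(1)] There is a moderate lattice in $V$.
\item[(2)] For any two moderate lattices $L,L'$ in $V$, there is $C$ such that for all $n$
\[\delta_C(n)L_n\subset L',\qquad\delta_C(n)L'_n\subset L.\]
\end{enumerate}
\end{Thm}

\begin{Thm}[Strictness, Section \ref{sec:lat}]\label{C}
Let $\varphi:V\to V'$ be a homomorphism of tame Harish-Chandra modules, and let $L\subset V$ and $L'\subset V'$ be moderate lattices. Then there is $C$ such that for all $n$
\[\delta_C(n)\varphi(L_n)\subset L',\qquad\delta_C(n)\bigl(L'_n\cap\varphi(V)\bigr)\subset\varphi(L_n).\]
\end{Thm}

Since $|\delta_C(n)|_p^{-1}\leq(Cn+C)^C$, the local case of Theorem \ref{B} says that the $p$-adic norms defined by $L$ and $L'$ agree up to a polynomial in the $K$-type. Theorem \ref{C} corresponds to the continuity and the closed range of intertwining operators.

Arithmetic applications require a constant which does not depend on the module. Let $|\lambda|$ denote a fixed Weyl invariant Euclidean norm on $X^*\otimes\bQ$, rounded up to an integer.

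\begin{Thm}[Uniformity, Section \ref{sec:unif}]\label{D}
Let $N$ be a positive integer invertible in $k$. There is a constant $C$, depending only on $(k,G,\theta,K,N)$ and the norms, with the following property. Let $V$ be an absolutely irreducible Harish-Chandra module with regular infinitesimal character $\lambda\in\frac1NX^*$, and let $L,L'$ be Kostant lattices in $V$. Then there is a fractional ideal $\fc$ such that for all $n$
\[\delta_C(n+|\lambda|)L_n\subset\fc L',\qquad\delta_C(n+|\lambda|)\fc L'_n\subset L.\]
\end{Thm}

Write $\fg=\fk\oplus\fp$ for the eigenspace decomposition of $\theta$. Following \cite{Harder}, we define the cohomology $H^\bullet(\fg,K;L)$ of a lattice by the complex $\Hom_K(\wedge^\bullet\fp,L)$.

\begin{Cor}[Section \ref{sec:unif}]\label{E}
There is a constant $C$, depending only on $(k,G,\theta,K)$ and the norms, with the following property. Let $V$ be an absolutely irreducible Harish-Chandra module with infinitesimal character $\lambda$. Let $E$ be an absolutely irreducible representation of $G_F$ with $H^\bullet(\fg_F,K_F;E\otimes V)\neq0$, and let $E_k\subset E$ be a $G$-stable lattice. Then for all Kostant lattices $L,L'$ in $V$:
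\begin{enumerate}
\item[(1)] The torsion of $H^\bullet(\fg,K;E_k\otimes L)$ is killed by $\delta_C(|\lambda|)$.
\item[(2)] The images $H,H'$ of the cohomology of $E_k\otimes L$ and $E_k\otimes L'$ in that of $E\otimes V$ satisfy $\delta_C(|\lambda|)H\subset\fc H'$ and $\delta_C(|\lambda|)\fc H'\subset H$, with one fractional ideal $\fc$ for all degrees.
\end{enumerate}
\end{Cor}

The models in \cite{Harder} and \cite{HJ} are not required to have divided powers. The next statement covers such lattices.

\begin{Var}[Section \ref{sec:unif}]\label{F}
Theorems \ref{B} (2), \ref{C}, \ref{D} and Corollary \ref{E} hold for all lattices stable under $\fg$ and $K$, with $(Cn+C)!$ in place of $\delta_C(n)$.
\end{Var}

Thus, at primes of residue characteristic greater than $C(|\lambda|+1)$, the integral cohomology is torsion-free and is independent of the model up to one scalar. In Section \ref{sec:ex} we show that the factors $\delta_C(n)$ and $(Cn+C)!$ are optimal apart from the value of $C$, and that tameness cannot be omitted. We do not compute $C$, and we do not treat the prime $2$ or nonlinear covering groups.

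Our strategy is to prove one more base change theorem. We form a ring $\DD\supset U$ of sequences whose $n$th term lies in $\delta_C(n)^{-1}D_{Cn+C}$, and show that $\DD\otimes_U-$ is exact on tame modules (Theorem \ref{thm:flat}). The main case is the spherical principal series. There we combine a bound for the denominators of the Haar integral with Kostant's description of intertwining operators \cite{Kos}. This step is an integral version of the argument behind Helgason's $K$-finite Paley--Wiener theorem (\cite{Hel2} Chapter III). Exactness then identifies a minimal integral structure with a maximal one (Theorem \ref{thm:comp}). The plan of comparing these two extremes is taken from the real theory (\cite{Wal}, \cite{BK}).

\subsection{Notations}
We write $V^c$ for the contragredient Harish-Chandra module, $W_G$ for the absolute Weyl group, and $\rho_G$ for the half sum of positive roots. The center of $U$ is identified with $W_G$-invariant polynomials by the Harish-Chandra isomorphism. We put $(a)_m=a(a+1)\cdots(a+m-1)$.

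\begin{conv}
The symbol $O(n)$ stands for $Cn+C$, and $\delta(n)$ for $\delta_C(n)$, with a constant $C$ which is independent of $n$ and of the varying elements. The constant may increase from one occurrence to the next. Thus $\delta(n)$ absorbs $\delta(O(n))$, products of boundedly many such factors, and any fixed nonzero element of $k$.
\end{conv}

\section{Distributions and denominators}
\subsection{Generalities}
\begin{cond}\label{cond}
\begin{enumerate}
\item[(i)] The modules $\fk$ and $\fp$ are free, and $K(k)$ meets every component of $K_{\bar F}$.
\item[(ii)] There is a parabolic subgroup $Q\subset G$ opposite to $\theta Q$. The Levi subgroup $J=Q\cap\theta Q$ contains a split maximal torus $T$, and $\theta$ is trivial on the derived group of $J_F$.
\item[(iii)] Let $A\subset T$ be the largest subtorus on which $\theta$ is the inversion. For a simple root $\alpha$ of $(Q,A)$, let $G_\alpha$ be the centralizer of the largest subtorus of $\ker\alpha$. The reductive groups $G$, $K^\circ$, $M^\circ=(J^\theta)^\circ$ and $K_\alpha=(G_\alpha^\theta)^\circ$ are split.
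\end{enumerate}
\end{cond}

\begin{lem}\label{lem:cover}
There is a faithfully flat \'etale map $k\to\prod k_i$, with finitely many rings $k_i$ of the same type as $k$, such that Condition \ref{cond} holds over each $k_i$.
\end{lem}
\begin{proof}
In a closed geometric fiber, take the parabolic subgroup defined by a generic cocharacter of a maximal $\theta$-split torus. It is opposite to its image under $\theta$, and $\theta$ is trivial on the derived group of the common Levi subgroup (\cite{Ric} \S2). The scheme of parabolic subgroups is smooth and opposition is an open condition. Hence this subgroup lifts to a $Q$ opposite to $\theta Q$ over a connected \'etale neighborhood. The $(-1)$-eigenspace of $\theta$ on the Lie algebra of the derived group of $J$ is projective of rank zero, so $\theta$ is trivial on the generic fiber of that group. The other requirements hold \'etale locally \cite{Con}. Finitely many neighborhoods suffice by quasi-compactness.
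\end{proof}

Membership in a $k$-submodule can be tested over the rings $k_i$. We assume Condition \ref{cond} in the rest of Section 2.

\begin{lem}\label{lem:binom}
\begin{enumerate}
\item[(1)] For $0\leq j\leq m$, the integer $\binom mj$ divides $\lcm(1,\dots,m)$.
\item[(2)] If $a\notin\bZ_{\leq0}$ is tame, then $(a)_m/m!$ divides $\delta(m)$ in $k$.
\item[(3)] If $\lambda$ is tame, so is $\langle\lambda,y\rangle+b$ for $y\in X_*[1/2]$ and $b\in\bZ[1/2]$.
\end{enumerate}
\end{lem}
\begin{proof}
For $a\in\bZ_p\setminus\bZ_{\leq0}$ we have
\[v_p\bigl((a)_m/m!\bigr)=\sum_{i\geq1}\bigl(\#\{0\leq j<m:p^i\mid a+j\}-\lfloor m/p^i\rfloor\bigr)\leq\max_{0\leq j<m}v_p(a+j),\]
since each term is $0$ or $1$. This gives (1) and (2). For (3), multiply by a power of $2$, which is a unit.
\end{proof}

\begin{defn}
Let $Y$ be an $F$-vector space with an increasing family of $k$-submodules $Y^{(n)}$ whose union spans $Y$. A sequence $(y_n)\in Y^\bN$ is \emph{moderate} if $\delta_C(n)y_n\in Y^{(Cn+C)}$ for some $C$ and all $n$. Write $\kk$ and $\DD$ for the rings of moderate sequences in $F$ and $U$, relative to the constant family $k$ and the family $D_n$ respectively.
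\end{defn}

Constant sequences are moderate, so $F\subset\kk$ and $U\subset\DD$. Changing finitely many terms does not affect moderateness.

Let $\Lambda$ be a free abelian group with coordinates $t_1,\dots,t_r$, and let $S=F[t_1,\dots,t_r]$. Let $S^{(n)}$ be the $k$-span of the products $\prod\binom{t_i}{j_i}$ with $\sum j_i\leq n$. By Newton interpolation, it consists of the polynomials of degree $\leq n$ which are $k$-valued on $\Lambda$. These are also $k$-valued on $\Lambda\otimes k_0$. Hence $S^{(n)}$ is stable under the affine automorphisms of $\Lambda\otimes k_0$. Write $\Sb$ for the ring of moderate sequences in $S$, and $F_\nu$ for the residue field of $S$ at $\nu\in\Lambda\otimes F$.

\begin{lem}\label{lem:poly}
Let $R$ be an increasing union of finitely generated torsion-free $k$-modules $R_n$. Let $\RR$ and $\II$ be the spaces of moderate sequences in $R\otimes_kF$ and $R\otimes_kS$, relative to $R_n$ and $R_n\otimes S^{(n)}$.
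\begin{enumerate}
\item[(1)] If $t$ is a nonzero linear form on $\Lambda$ and $f$ is a sequence in $R\otimes_kS$ with $tf\in\II$, then $f\in\II$.
\item[(2)] For $\nu\in\Lambda\otimes k_0$, evaluation gives $\II\otimes_SF_\nu\cong\RR$, and $\Tor_i^S(\II,F_\nu)=0$ for $i>0$. In particular $\Sb\otimes_SF_\nu\cong\kk$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $t=t_1$ and $\nu=0$. Part (1) follows from $\binom tj/t=\frac1j\binom{t-1}{j-1}$. Hence multiplication by $t_1$ is injective on $\II$, and its cokernel is the analogous space in the variables $t_2,\dots,t_r$. Induction gives (2).
\end{proof}

\subsection{Representations of reductive group schemes}
Let $H$ be a split reductive group over $k$, with a Weyl invariant Euclidean norm on its weights. A representation of $H_F$ has \emph{size} $\leq n$ if its weights have norm $\leq n$. Let $k[H]_n$ be the module of functions in $k[H]$ whose translates span such a representation. Then $k[H]_mk[H]_n\subset k[H]_{m+n}$, and restriction to a fixed reductive subgroup takes size $n$ to size $O(n)$. Let $\int_H:F[H]\to F$ be the invariant linear form with $\int_H1=1$.

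We use repeatedly that an element of $F[H]$ lies in $k[H]$ as soon as it is regular on an open subscheme of $H$ meeting every fiber. This holds because the fibers are integral.

\begin{prop}\label{prop:haar}
\begin{enumerate}
\item[(1)] We have $\delta(n)\int_Hk[H]_n\subset k$.
\item[(2)] For every set $\Sigma$ of irreducible representations of $H_F$ and every $n$, some element of $\delta(n)^{-1}\Dist_{O(n)}(H)$ acts on all representations of size $\leq n$ as the projector onto the $\Sigma$-isotypic part. The constants do not depend on $\Sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We use the product formula of Asherova, Smirnov and Tolstoy for the extremal projector (\cite{AST}; see \cite{KO} Section 2.3). On the zero weight space of a finite dimensional representation, it says that the equivariant projection onto the invariants is
\[\prod_{\beta>0}\ \sum_{j\geq0}(-1)^j\binom{\langle\rho_H,\beta^\vee\rangle+j}{j}^{-1}\frac{X_{-\beta}^j}{j!}\frac{X_\beta^j}{j!}.\]
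Here the $X_\beta$ are Chevalley root vectors with $[X_\beta,X_{-\beta}]=\beta^\vee$, and the product is taken in a normal order. The zero weight component of $f\in k[H]_n$ lies in $k[H]_n$. The divided powers preserve $k[H]_n$, and only $j\leq O(n)$ contribute. Now apply Lemma \ref{lem:binom} (1) and evaluate at the identity.

(2) The projector is induced by the linear form
\[f\mapsto\sum_\tau\dim\tau\int_Hf(g)\chi_\tau(g^{-1})\,dg\]
on $k[H]_n$, where $\tau$ runs through the members of $\Sigma$ of size $\leq n$. The characters $\chi_\tau$ lie in $k[H]_n$, so this form takes values in $\delta(n)^{-1}k$ by (1).

It remains to represent an arbitrary linear form $k[H]_n\to k$ by an element of $\Dist_{O(n)}(H)$. Restriction to the big cell embeds $k[H]_n$, with torsion-free cokernel, in the module of Laurent polynomials with exponents of absolute value $\leq O(n)$ in the root and torus coordinates. The form therefore extends to this module. After multiplication by one monomial in the torus coordinates, these Laurent polynomials become polynomials of degree $O(n)$. Hence their coefficients are fixed integral combinations of their Taylor coefficients of order $\leq O(n)$ at the identity.
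\end{proof}

By descent, the following consequence holds without Condition \ref{cond}:
\begin{equation}\label{eq:proj}
\text{for $m\leq n$, an element of $\delta(n)^{-1}D_{O(n)}$ induces the $K$-projection $V_n\to V_m$.}
\end{equation}
The element and the constants are independent of $V$.

\begin{cons}\label{cons:coord}
Choose functions in $k[G]$ vanishing at the identity $e$ whose differentials restrict to a basis of $\fp^*$. Let $x_i$ be their pullbacks under $g\mapsto g\theta(g)^{-1}$. They are right $K$-invariant, and their differentials form a basis of $(\fg/\fk)^*$. Complete them by functions $y_j\in k[G]$ to formal coordinates at $e$. Then $D_n$ is the $k$-dual of $k[[x,y]]/(x,y)^{n+1}$.
\end{cons}

\begin{lem}\label{lem:center}
If a central element $z\in U$ is, as a polynomial, of degree $\leq n$ and $k$-valued on $X^*$, then $\delta(n)z\in D_n$.
\end{lem}
\begin{proof}
The element $z$ has order $\leq n$. Let $f\in k[G]_{O(n)}$ be a monomial of degree $\leq n$ in $x,y$. Decompose it as $\sum f_\mu$, where $f_\mu$ is a sum of matrix coefficients of the representation of highest weight $\mu$. Then $z(f)=\sum z(\mu+\rho_G)f_\mu(e)$. We have $z(\mu+\rho_G)\in k$, and $\delta(n)f_\mu\in k[G]$ by Proposition \ref{prop:haar} (2).
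\end{proof}

\subsection{Base change along $U\to\DD$}
\begin{defn}
A $U$-module $V$ is \emph{good} if $\Tor_i^U(\DD,V)=0$ for $i>0$ and the action map $\DD\otimes_UV\to V^\bN$ is injective. For any $V$, the image of this map is denoted by $\DD V$.
\end{defn}

\begin{lem}\label{lem:tensor}
An extension of good modules is good. If $V$ is good and $E$ is a finite dimensional representation of $G_F$, then $E\otimes V$ is good and $\DD(E\otimes V)=E\otimes\DD V$.
\end{lem}
\begin{proof}
The first assertion is a diagram chase. The coproduct gives a natural map
\[\DD\otimes_U(E\otimes V)\to E\otimes(\DD\otimes_UV),\qquad u\otimes\xi\otimes v\mapsto\sum u_{(1)}\xi\otimes u_{(2)}\otimes v,\]
compatible with the maps to $(E\otimes V)^\bN$. For $V=U$ the module $E\otimes U$ is free on $E\otimes1$. If $E_k$ is a $G$-stable lattice, then $u\otimes\xi\mapsto\sum u_{(1)}\xi\otimes u_{(2)}$ is a bijection $D_n\otimes E_k\to E_k\otimes D_n$, because it is the flip on the associated graded modules. So the map is bijective for free $V$. Apply this to a free resolution.
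\end{proof}

Put $P=U/U\fk$. Let $P^{(n)}$ be the image of $D_n$, and let $\PP=\DD P$ be the corresponding space of moderate sequences.

\begin{lem}\label{lem:poincare}
The module $P$ is good. An element $u\in P$ of order $\leq n$ lies in $P^{(n)}$ if and only if $u(x^a)\in k$ for all monomials $x^a$ of degree $\leq n$.
\end{lem}
\begin{proof}
The Koszul complex $U\otimes\wedge^\bullet\fk$ is a free resolution of $P$. Consider its $k$-subcomplex $C^{(n)}$ with terms $D_{n-q}\otimes\wedge^q\fk$. The left invariant vector fields from a basis of $\fk$ kill the $x_i$, so they form a basis of $\bigoplus_jk[[x,y]]\partial/\partial y_j$. Hence $C^{(n)}$ is dual to the de Rham complex of $k[[x,y]]$ over $k[[x]]$, taken modulo total degree $>n$, where $dy_j$ has degree one.

Grade this de Rham complex by the degree $d\leq n$ in $y$ and $dy$. On the part of degree $d$, contraction with $\sum y_j\partial/\partial y_j$ is a homotopy from multiplication by $d$ to zero. The part with $d=0$ is $k[x]_{\leq n}$. Therefore $C^{(n)}_0$ surjects onto the dual of $k[x]_{\leq n}$, and the homology of the augmented complex is killed by $\lcm(1,\dots,n)$. Tensoring with $F$ identifies $P$ with the finitely supported linear forms on the monomials $x^a$, which gives the second assertion. Passing to moderate sequences shows that $\DD\otimes\wedge^\bullet\fk$ is a resolution of $\PP$, which gives the first.
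\end{proof}

\section{The Comparison Theorems}
\subsection{The main statements}
\begin{thm}\label{thm:flat}
Assume Condition \ref{cond}. Then every tame Harish-Chandra module is good. In particular, $V\mapsto\DD V$ is exact on tame modules.
\end{thm}

\begin{thm}\label{thm:comp}
Let $V$ be a tame Harish-Chandra module. Let $B\subset V$ and $B'\subset V^c$ be finitely generated $k$-submodules which generate $V$ and $V^c$ over $U$. There is $C$ such that for all $n$:
\begin{enumerate}
\item[(1)] $\delta_C(n)\langle D_nB,B'\rangle\subset k$.
\item[(2)] If $v\in V_n$ and $\langle D_{Cn+C}v,B'\rangle\subset k$, then $\delta_C(n)v\in D_{Cn+C}B$.
\end{enumerate}
\end{thm}

Part (1) bounds the denominators in the Taylor series of matrix coefficients. Part (2) recovers the integrality of a vector from that of its matrix coefficients. Theorem \ref{thm:comp} may be checked over the rings of Lemma \ref{lem:cover}, and both theorems depend only on the $(\fg,K^\circ)$-module structure. \emph{In the rest of Section 3 we therefore assume Condition \ref{cond} and $K=K^\circ$.}

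\subsection{The spherical principal series}
Put $M=K\cap Q=K\cap J$ and $\Lambda=2(1-\theta)X^*(T)$. The elements of $\Lambda$ extend to characters of $Q$ which are trivial on $M$, and $\Lambda\otimes F$ is the dual of the Lie algebra of $A_F$. Let $W$ be the restricted Weyl group, and $\rho\in\Lambda[1/2]$ the half sum of the roots of $(Q,A)$ with multiplicities. If a restricted root $\alpha$ comes from a root $\beta$ of $T$, then $\alpha^\vee$ is $\frac12$, $1$ or $2$ times $\beta^\vee-\theta\beta^\vee$. So $\alpha^\vee\in X_*[1/2]$, and $W$ preserves $\Lambda[1/2]$.

Fix an embedding of fields $F\to\bC$. Then $\theta$ is the Cartan involution of a real form of $G_\bC$ for which $Q$ gives a minimal parabolic subgroup. Real parts are taken with respect to $\Lambda\otimes\bR$.

Put $R=k[K]\cap F[K]^{M}$, with invariants under right translation, and $R_n=R\cap k[K]_n$. We use $S$, $\RR$ and $\II$ as in Lemma \ref{lem:poly}, and write $I=R\otimes S$ and $I^{(n)}=R_n\otimes S^{(n)}$.

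\begin{cons}
For $\nu\in\Lambda\otimes F$, let $I_\nu$ be the normalized spherical principal series, realized on $F[K]^M$. Explicitly, the multiplication $K\times Q\to G$ is smooth because $\fk+\fq=\fg$. Let $\Omega$ be its open image. Suppose that $\nu=-\rho-\mu$ for a character $\mu$ of $Q$ trivial on $M$. Then we extend $f\in F[K]^M$ to $\Omega_F$ by $f(gq)=f(g)\mu(q)$, and $U$ acts by left differentiation. An element of order $\leq n$ acts polynomially in $\nu$ with degree $\leq n$, and this defines $I_\nu$ for all $\nu$. The form $\int_Kff'$ identifies $I_\nu^c$ with $I_{-\nu}$. Define
\[\Phi:P\to I,\qquad\Phi(u)(\nu)=u\cdot1\in I_\nu.\]
\end{cons}

\begin{lem}\label{lem:R}
For $\nu\in\Lambda\otimes k_0$, the lattice $R\subset I_\nu$ is stable under $D$. In particular $\Phi(P^{(n)})\subset I^{(O(n))}$.
\end{lem}
\begin{proof}
The map $K\times Q\to\Omega$ is faithfully flat. Hence for $\nu\in-\rho+\Lambda$, a function lies in $R$ exactly when its extension is regular on $\Omega$. This condition is preserved by $D$. The general case follows because a polynomial which is integral on $-\rho+\Lambda$ is integral on $\Lambda\otimes k_0$.
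\end{proof}

We need the following known results in characteristic zero. Put $Z=S^W$. For an indivisible restricted root $\alpha$, with multiplicities $m_\alpha$ and $m_{2\alpha}$, put
\[t_\alpha(\nu)=\tfrac14\langle\nu,\alpha^\vee\rangle,\qquad a_\alpha=\tfrac14m_\alpha+\tfrac12m_{2\alpha},\qquad b_\alpha=\tfrac14m_\alpha+\tfrac12.\]

\begin{thm}\label{thm:known}
\begin{enumerate}
\item[(1)] \textup{(Harish-Chandra; Kostant--Rallis \cite{KR}, \cite{Kos})} There is an isomorphism $\End_U(P)\cong Z$ for which $\Phi$ is $Z$-linear. We have $P=\cH\otimes_FZ$ for a $K$-submodule $\cH\cong F[K]^M$.
\item[(2)] \textup{(Kostant \cite{Kos})} The induced map $\Phi_\nu:\cH=P\otimes_ZF_\nu\to I_\nu$ is bijective whenever $\re\nu$ is dominant. This holds for all complex $\nu$ after extension of scalars.
\item[(3)] \textup{(\cite{Kos}, \cite{JW}; see \cite{Hel2} Chapter III)} For a simple root $\alpha$, we have $\Phi_{s_\alpha\nu}=\cA_\alpha(\nu)\Phi_\nu$ as rational functions of $\nu$, where
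\[\cA_\alpha=\sum_\tau\frac{(a_\alpha-t_\alpha)_{l(\tau)}\,(b_\alpha-t_\alpha)_{l'(\tau)}}{(a_\alpha+t_\alpha)_{l(\tau)}\,(b_\alpha+t_\alpha)_{l'(\tau)}}\,\epsilon_\tau.\]
The $\epsilon_\tau$ are the isotypic projectors for the right action of $K_\alpha$ on $F[K]$. The nonnegative integers $l(\tau),l'(\tau)$ are $\leq O(n)$ for $\tau$ of size $\leq n$.
\item[(4)] \textup{(Cartan--Helgason, \cite{Hel1} Chapter V, \S4)} Let $\pi$ be an irreducible representation of $G_F$ with $\pi^K\neq0$. Then $\dim\pi^K=1$, and the highest weight $\mu$ of $\pi^*$ lies in $\Lambda[1/2]$ and is a character of $Q$ trivial on $M$. The submodule of $I_{-\rho-\mu}$ generated by $1$ is isomorphic to $\pi$ and consists of functions regular on $G_F$. Every dominant $\mu\in\Lambda$ occurs.
\end{enumerate}
\end{thm}

In (3), $\cA_\alpha$ is the standard intertwining operator normalized to fix $1$. Its value on $f$ at $g\in K$ is computed by applying the rank one operator of $G_\alpha$ to $f(g\,\cdot)$, and the displayed scalars are the rank one eigenvalues.

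\begin{prop}\label{prop:PW}
If $u\in P$ and $\Phi(u)\in I^{(n)}$, then $\delta(n)u\in P^{(n)}$.
\end{prop}
\begin{proof}
Let $\sigma$ be the symbol of $u$, a polynomial function on $\fp_F^*$. Up to sign, the part of $\Phi(u)$ of degree $\deg\sigma$ is $(g,\nu)\mapsto\sigma(g\nu)$. The $K$-conjugates of a Cartan subspace are dense, so this part is nonzero. Thus $u$ has order $\leq n$. By Lemma \ref{lem:poincare}, it suffices to show $\delta(n)u(f)\in k$ for right $K$-invariant $f\in k[G]_{O(n)}$.

Write $f(g)=\sum_\pi\langle\ell_\pi,gv_\pi\rangle$. Here $\pi$ has size $O(n)$ and is realized as in Theorem \ref{thm:known} (4), $v_\pi$ is the vector equal to $1$ on $K$, and $\ell_\pi\in\pi^*$. The function $h_\pi=uv_\pi\in F[G]$ restricts on $K$ to $\Phi(u)(-\rho-\mu)\in R$. It is therefore regular on $\Omega$, and so $h_\pi\in k[G]_{O(n)}$. Let $\mathrm{ev}\in\pi^*$ be evaluation at $e$. Then $h_\pi(g)=\langle\mathrm{ev},g^{-1}h_\pi\rangle$ and $\langle\mathrm{ev},v_\pi\rangle=1$. Schur orthogonality gives
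\[u(f)=\sum_\pi\langle\ell_\pi,h_\pi\rangle=\sum_\pi\dim\pi\int_Gfh_\pi.\]
Proposition \ref{prop:haar} (1) finishes the proof.
\end{proof}

Regard elements of $P\otimes_ZS=\cH\otimes S$ as polynomial maps with values in $\cH$. For $w\in W$, define an $S$-linear map
\[\Psi_w:P\otimes_ZS\to I,\qquad\Psi_w(u)(\nu)=\Phi_{w\nu}(u(\nu)).\]
It is injective by Theorem \ref{thm:known} (2).

\begin{lem}\label{lem:Psi}
A sequence $u$ in $P\otimes_ZS$ lies in $\PP\otimes_ZS$ if and only if $\Psi_w(u)\in\II$ for all $w\in W$. In particular, $\PP\otimes_ZS$ is an $\Sb$-module.
\end{lem}
\begin{proof}
Choose a basis $\{c_i\}$ of $S$ over $Z$, and write $u=\sum u_i\otimes c_i$. Then
\[\Psi_w(u)(w^{-1}\nu)=\sum_ic_i(w^{-1}\nu)\Phi(u_i)(\nu).\]
Since $W$ preserves $\II$, necessity follows from Lemma \ref{lem:R}. The square matrix $(c_i(w^{-1}\nu))$ is invertible for regular $\nu$, so its determinant is a nonzero constant times a product of coroots. If all $\Psi_w(u)$ lie in $\II$, Cramer's rule and Lemma \ref{lem:poly} (1) give $\Phi(u_i)\in\II$. Hence $u_i\in\PP$ by Proposition \ref{prop:PW}.
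\end{proof}

With $\beta$ running through the positive indivisible restricted roots, put
\[\gamma_m=\prod_\beta\frac{(a_\beta+t_\beta)_m}{m!}\,\frac{(b_\beta+t_\beta)_m}{m!}\in S^{(O(m))}.\]

\begin{lem}\label{lem:inverse}
For each $f\in\II$ there is $C$ such that the sequence $\gamma=(\gamma_{Cn+C})_n\in\Sb$ satisfies $\gamma f\in\Psi_1(\PP\otimes_ZS)$.
\end{lem}
\begin{proof}
Choose $C$ such that $m=Cn+C$ bounds all $l(\tau)$ and $l'(\tau)$ which occur in the $K$-isotypic components of $F[K]$ involved in $f_n$. Define a rational function with values in a finite dimensional subspace of $\cH$ by
\[u_n(\nu)=\gamma_m(\nu)\Phi_\nu^{-1}f_n(\nu).\]
For a reduced expression $w=s_{\alpha_d}\cdots s_{\alpha_1}$, Theorem \ref{thm:known} (3) gives
\[\Phi_{w\nu}u_n(\nu)=\gamma_m(\nu)\,\cA_{\alpha_d}(s_{\alpha_{d-1}}\cdots s_{\alpha_1}\nu)\cdots\cA_{\alpha_1}(\nu)f_n(\nu).\]
The $i$th operator depends on $\nu$ through $t_{\beta_i}$, where the $\beta_i=s_{\alpha_1}\cdots s_{\alpha_{i-1}}\alpha_i$ are distinct positive indivisible roots. Attach to it the factor of $\gamma_m$ indexed by $\beta_i$, and use the identity
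\[\frac{(a+t)_m}{m!}\,\frac{(a-t)_l}{(a+t)_l}=\binom ml^{-1}\frac{(a+t+l)_{m-l}}{(m-l)!}\,\frac{(a-t)_l}{l!}.\]
The last two factors are polynomials which are $k$-valued on $\Lambda$. Lemma \ref{lem:binom} (1) controls the first factor, and Proposition \ref{prop:haar} (2) controls the projectors $\epsilon_\tau$. Therefore $\Phi_{w\nu}u_n(\nu)$ is a polynomial in $\nu$ and lies in $\delta(n)^{-1}I^{(O(n))}$.

At any complex point $\nu$, some $\re w\nu$ is dominant, and then $\Phi_{w\nu}$ is invertible. Hence $u_n$ has no poles, so it is a polynomial. Lemma \ref{lem:Psi} gives $u\in\PP\otimes_ZS$, and $\Psi_1(u)=\gamma f$.
\end{proof}

\begin{prop}\label{prop:ps}
If $\nu\in\Lambda\otimes k_0$ is tame, then $I_\nu$ is good and $\DD I_\nu=\RR$.
\end{prop}
\begin{proof}
Suppose first that $\re\nu$ is dominant, so that $I_\nu=P\otimes_ZF_\nu$. The ring $Z$ is a polynomial ring and $P$ is free over it. Thus $I_\nu$ has a Koszul resolution by finite sums of copies of $P$. Lemma \ref{lem:poincare} and the freeness of $S$ over $Z$ give
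\[\Tor_i^U(\DD,I_\nu)\cong\Tor_i^Z(\PP,F_\nu)\cong\Tor_i^S(\PP\otimes_ZS,F_\nu).\]
Let $Y$ be the cokernel of the injective $\Sb$-linear map $\Psi_1:\PP\otimes_ZS\to\II$. By Lemma \ref{lem:poly} (2), an element $\gamma\in\Sb$ acts on $\Tor_i^S(Y,F_\nu)$ through its value $\gamma(\nu)\in\kk$. By Lemma \ref{lem:inverse}, each class in this group is killed by a finite product of sequences $(\gamma_{Cn+C})_n$. The numbers $a_\beta+t_\beta(\nu)$ and $b_\beta+t_\beta(\nu)$ are tame and have positive real part. Hence the values of these sequences at $\nu$ are units of $\kk$ (Lemma \ref{lem:binom}). It follows that $\Tor_i^S(Y,F_\nu)=0$ for all $i\geq0$. So $\Tor_i^U(\DD,I_\nu)\cong\Tor_i^S(\II,F_\nu)$. This vanishes for $i>0$, and for $i=0$ the action map identifies it with $\RR$.

For general $\nu$, choose a dominant $\mu\in\Lambda$ such that $\re(\nu+\mu)$ is dominant. Let $E\subset I_{-\rho-\mu}$ be the finite dimensional representation generated by $1$. Multiplication of functions is a $U$-linear map $E\otimes I_{\nu'+\mu}\to I_{\nu'}$ for every $\nu'$. It defines a finite Koszul complex
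\[\cdots\to\wedge^2E\otimes I_{\nu+2\mu}\to E\otimes I_{\nu+\mu}\to I_\nu\to0.\]
The exterior product with $1\in E$ is an $F$-linear contracting homotopy. It also contracts the complex $\wedge^\bullet E\otimes\RR$. By the first case and Lemma \ref{lem:tensor}, the terms with $j\geq1$ are good, and $\DD(\wedge^jE\otimes I_{\nu+j\mu})=\wedge^jE\otimes\RR$. Computing $\Tor^U(\DD,I_\nu)$ from this resolution proves the assertion.
\end{proof}

\begin{lem}\label{lem:dual}
Let $f$ be a sequence with $f_n\in F\otimes R_{O(n)}$. If $\int_Kff'\in\kk$ for all $f'\in\RR$, then $f\in\RR$.
\end{lem}
\begin{proof}
Say $f_n\in F\otimes R_m$ with $m=Cn+C$. The finitely generated $k$-submodule $\int_Kf_nR_m$ of $F$ is generated by two elements, since $k$ is a Dedekind domain. Applying the hypothesis to two sequences gives $\delta(n)\int_Kf_nR_m\subset k$.

Since $J_F=M^\circ_FA_F$, the group $M_F$ is generated by $M_F^\circ$ and a finite subgroup of $K(k)$ consisting of $2$-torsion points of $A$. By Proposition \ref{prop:haar} (2) for $M^\circ$, averaging over $M$ on the right maps $k[K]_m$ into $\delta(n)^{-1}R_m$. Hence $\delta(n)\int_Kf_nk[K]_m\subset k$. Finally,
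\[f_n(g')=\int_Kf_n(g)\sum_\tau\dim\tau\cdot\chi_\tau(g^{-1}g')\,dg,\]
where $\tau$ runs through the irreducible representations of size $\leq m$. The kernel lies in $k[K]_m\otimes k[K]$, so $\delta(n)f_n\in k[K]$.
\end{proof}

\subsection{Proof of the theorems}
The following is a form of Casselman's subrepresentation theorem.

\begin{lem}\label{lem:embed}
Let $V$ be a Harish-Chandra module with infinitesimal characters in $X^*\otimes k_0$. Then $V$ embeds in a module with a finite filtration whose quotients have the form $E\otimes I_\nu$, where $E$ is a finite dimensional representation of $G_F$ and $\nu\in\Lambda\otimes k_0$. If $V$ is tame, the $\nu$ can be taken tame.
\end{lem}
\begin{proof}
Every finite dimensional representation of $K_F$ is a quotient of the restriction of a finite dimensional representation of $G_F$. So there is a surjection $E^*\otimes P\cong U\otimes_{U(\fk_F)}E^*\to V^c$ for some $E$. The $Z$-module
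\[\Hom_U(E^*\otimes P,V^c)=\Hom_U(P,E\otimes V^c)=(E\otimes V^c)^K\]
is finite dimensional. Let $\mathfrak j\subset Z$ be its annihilator. The surjection factors through $E^*\otimes P/\mathfrak jP$.

If $W\nu$ is a geometric point of $Z/\mathfrak j$, an eigenvector gives a nonzero map $P\otimes_Z\bar F_\nu\to(E\otimes V^c)_{\bar F}$. The source has infinitesimal character $\nu+\rho_J$, where $\rho_J$ is the half sum of positive roots of $J$. By Kostant's theorem on tensor products (\cite{KV} Theorem 7.133), $\nu+\rho_J\in-\lambda+X^*$ for a representative $\lambda$ of an infinitesimal character of $V$. Since $\nu=\frac12(1-\theta)(\nu+\rho_J)$, it lies in $\Lambda\otimes k_0$, and it is tame if $\lambda$ is.

Choose $\re\nu$ dominant in each orbit. Then $P/\mathfrak jP$ has a finite filtration with quotients $I_\nu$. Now pass to contragredients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
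Embed a tame $V$ in a tame $V'$ as in Lemma \ref{lem:embed}. Then $V'$ is good by Proposition \ref{prop:ps} and Lemma \ref{lem:tensor}. Hence $\Tor_i^U(\DD,V)\cong\Tor_{i+1}^U(\DD,V'/V)$ for $i>0$. The module $V'/V$ is tame and $U$ has finite global dimension. Descending induction on $i$ therefore shows that these groups vanish for all tame $V$. Consequently $\DD\otimes_UV$ injects into $\DD\otimes_UV'$, and so into $(V')^\bN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
By Lemma \ref{lem:embed}, a property holds for all tame modules if it holds for the tame $E\otimes I_\nu$ and passes to extensions and submodules. Below, $0\to V'\to V\to V''\to0$ is an exact sequence of tame modules. Theorem \ref{thm:flat} gives $\DD V\cap(V')^\bN=\DD V'$.

\emph{Step 1: $\DD V\cap(V_m)^\bN=\kk V_m$ for each fixed $m$.} This is clear for $V=E\otimes I_\nu$, where $\DD V=E\otimes\RR$. It evidently passes to submodules. Suppose it holds for $V'$ and $V''$, and let $v$ belong to the left side. After subtracting an element of $\kk V_m$, we may assume that $v$ maps to zero in $(V'')^\bN$. Then $v\in\DD V'\cap(V'_m)^\bN=\kk V'_m$.

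\emph{Step 2: $\DD V$ is equal to}
\[\MM V=\{v\in V^\bN:v_n\in V_{O(n)},\ \langle v,\DD V^c\rangle\subset\kk\}.\]
Let $v\in\DD V$, $u\in\DD$ and $v'\in V^c_m$, and let $\check u$ be the antipode of $u$. By \eqref{eq:proj}, the termwise projection of $\check uv$ to $V_m$ lies in $\DD V$, hence in $\kk V_m$. Therefore $\langle v,uv'\rangle=\langle\check uv,v'\rangle\in\kk$. This shows $\DD V\subset\MM V$.

For $E\otimes I_\nu$, equality follows from Lemma \ref{lem:dual}, since $\DD(E^*\otimes I_{-\nu})=E^*\otimes\RR$. The construction $\MM$ is functorial. The map $\DD V^c\to\DD(V')^c$ is surjective, so $\MM V'=\MM V\cap(V')^\bN$. Hence equality passes to submodules. Suppose it holds for $V'$ and $V''$. Given $v\in\MM V$, subtract an element of $\DD V$ with the same image in $\MM V''=\DD V''$. The difference lies in $\MM V'=\DD V'$, so $v\in\DD V$.

\emph{Step 3: the estimates.} The $k$-module $\langle D_nB,B'\rangle$ is generated by two elements. Each has the form $\sum\langle u_{ij}b_i,b'_j\rangle$, with $u_{ij}\in D_n$ and fixed generators $b_i$ of $B$ and $b'_j$ of $B'$. So (1) follows from $\DD V\subset\MM V$.

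Assertion (2) is preserved when $C$ increases. For a fixed $n$ it holds with some $C$. Indeed, once $D_mB'$ spans a space containing $V_n^c$, the $v\in V_n$ with $\langle D_mv,B'\rangle\subset k$ form a finitely generated $k$-module, and $DB$ spans $V$.

Suppose that no $C$ works for all $n$. Then there are $n_1<n_2<\cdots$ and $v_{n_C}\in V_{n_C}$ violating (2) for the constant $C$. Put $v_n=0$ for the other $n$. For any $C'$ we have $\langle D_{C'n+C'}v_n,B'\rangle\subset k$ for all but finitely many $n$. Since $\DD V^c=\DD B'$, this means $v\in\MM V=\DD B$. So $\delta_{C}(n)v_n\in D_{Cn+C}B$ for some $C$ and all $n$. Taking $n=n_C$ gives a contradiction.
\end{proof}

\section{Lattices}
\subsection{Existence and uniqueness}\label{sec:lat}
We return to the general setting of Section 1.2. Fix $B$ and $B'$ as in Theorem \ref{thm:comp}.

\begin{prop}\label{prop:sandwich}
If $L$ is a moderate lattice in a tame module $V$, then
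\[\delta(n)D_nB\subset L,\qquad\delta(n)L_n\subset D_{O(n)}B.\]
\end{prop}
\begin{proof}
A nonzero multiple of $B$ lies in some $L_m$, which gives the first inclusion. Choose $m$ with $B'\subset V_m^c$. For $v\in L_n$ we have $\delta(n)D_{O(n)}v\subset L_{O(n)}$. By \eqref{eq:proj}, the projection of $L_{O(n)}$ to $V_m$ lies in $\delta(n)^{-1}L_m$. As $L_m$ is finitely generated, $\delta(n)\langle D_{O(n)}v,B'\rangle\subset k$. Apply Theorem \ref{thm:comp} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Part (2) follows from Proposition \ref{prop:sandwich}. For (1), take $C$ from Theorem \ref{thm:comp}. Let $V_{[j]}$ be the $K$-stable complement of $V_{j-1}$ in $V_j$, where $V_{-1}=0$. Put
\[L=\bigoplus_{j\geq0}\bigl(V_{[j]}\cap D_{Cj+C}B\bigr).\]
This is a lattice by Theorem \ref{thm:comp} (2), and $D_nL_n\subset D_{O(n)}B$. It remains to show $\delta(n)D_nB\subset L$. The components $v_j\in V_{[j]}$ of $v\in D_nB$ vanish unless $j\leq O(n)$, and they lie in $\delta(n)^{-1}D_{O(n)}B$ by \eqref{eq:proj}. Theorem \ref{thm:comp} (1) gives $\delta(n)\langle D_{Cj+C}v_j,B'\rangle\subset k$. Then Theorem \ref{thm:comp} (2) gives $\delta(n)v_j\in L$.
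\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The module $\varphi(V)$ is tame and is generated by $\varphi(B)$, and $L'\cap\varphi(V)$ is a moderate lattice in it. Apply Proposition \ref{prop:sandwich} to this lattice and to $L$. We obtain $\delta(n)\varphi(L_n)\subset L'$ and $\delta(n)(L'_n\cap\varphi(V))\subset\varphi(L_{O(n)})$. Finally, project to $V_n$ by \eqref{eq:proj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Clearly (a) implies (b).

Assume (c). Over the fraction field of each ring $k_i$ in Lemma \ref{lem:cover}, $V$ is a finite direct sum of simple $(\fg,K^\circ)$-modules. By Lemma \ref{lem:embed}, each summand embeds in some $E\otimes I_\nu$ with $\nu\in\Lambda\otimes k_0$. Intersect it with the tensor product of $R$ and a $G$-stable lattice in $E$. By Lemma \ref{lem:R} this gives a lattice $L^i$ over $k_i$ which is stable under $D$. By faithful flatness, $L=\bigcap_i(V\cap L^i)$ is a $D$-stable lattice in $V$.

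Let $L^\circ$ be the kernel of the map $V\to(V/L)\otimes k[K]$ given by the coaction. It is a $K$-submodule of $L$ which spans $V$ (it is the maximal subcomodule of \cite{Hay2} Proposition 2.1.2). It is $D$-stable because $D$ is a $K$-module and the action on $V$ is equivariant. This proves (a).

Assume (b), and let $\lambda$ be an infinitesimal character. After passing to a faithfully flat family of extensions, we may assume Condition \ref{cond} and that a moderate lattice $L$ contains an eigenvector $v\neq0$ with character $\lambda\in X^*\otimes F$. Fix $y\in X_*$ and put $a=\langle\lambda,y\rangle$. Let $z$ be an elementary symmetric function of the polynomials $\lambda'\mapsto\binom{\langle w\lambda',y\rangle}{n}$, $w\in W_G$. Lemma \ref{lem:center} gives $\delta(n)z(\lambda)v\in L\cap Fv$, so $\delta(n)z(\lambda)\in k$. Since $k$ is integrally closed, it follows that $\delta(n)\binom an\in k$.

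Complete $k$ at a maximal ideal above $p$, and normalize $v_p(p)=1$. We have shown that $-v_p\binom an$ grows at most logarithmically. Suppose $a\notin\bZ_p$. Then there is an integer $d\geq1$ with $v_p(a-j)\leq d$ for all $j\in\bZ$. The $j$ with $v_p(a-j)>i-1$ lie in at most one class modulo $p^i$. Hence
\[v_p\binom an\leq\sum_{i=1}^d\Bigl(\frac n{p^i}+1\Bigr)-v_p(n!)\leq2d-\Bigl\lfloor\frac n{p^{d+1}}\Bigr\rfloor,\]
a contradiction. So $a\in\bZ_p$ in every completion, which is (c) in the local case. In the global case almost all primes split completely in $\bQ(a)$. Therefore $a\in\bQ$ by the Chebotarev density theorem, and then $a\in k_0$.
\end{proof}

\subsection{The uniform version}\label{sec:unif}
\begin{lem}\label{lem:fixed}
Assume Condition \ref{cond}, and let $V$ be tame and absolutely irreducible. There is $C$, depending on $V$, such that any two Kostant lattices $L,L'$ satisfy $\delta_C(n)L_n\subset\fc L'$ and $\delta_C(n)\fc L'_n\subset L$ for some fractional ideal $\fc$ and all $n$.
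\end{lem}
\begin{proof}
Fix $m$ with $V_m\neq0$, a lattice $B\subset V_m$, and its dual lattice $B'\subset V^c_m$. These generate $V$ and $V^c$ over $U$. By the Jacobson density theorem, every endomorphism of $V_m$ is induced by an element of the algebra generated by $U$ and $K(k)$. So there is $c\in k\setminus\{0\}$ with $c\End_k(B)L_m\subset L_m$ for all Kostant lattices $L$. Now $\End_k(B)L_m$ is the product of $B$ with a fractional ideal. After rescaling $L$ by its inverse, we have $cB\subset L_m\subset B$. For such $L$, the constants in the proof of Proposition \ref{prop:sandwich} do not depend on $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
All constants in this proof are independent of $V$, $\lambda$, $L$ and $L'$. Assume first Condition \ref{cond}. In each of the finitely many cosets of $X^*$ in $\frac1NX^*$, fix a strictly dominant element. Take $\lambda$ strictly dominant, and let $\lambda_0$ be the fixed element of its coset. Let $E$ be the irreducible representation with extremal weight $\lambda_0-\lambda$, and let $V^0$ be the $\lambda_0$-primary summand of $E\otimes V$. By the translation principle, $V^0$ is absolutely irreducible (\cite{KV} Chapter VII). There are only finitely many such modules with a given infinitesimal character. Hence Lemma \ref{lem:fixed} applies to $V^0$ with a uniform constant.

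We construct the projector onto $V^0$. The infinitesimal characters of $E\otimes V$ are among the $\lambda+\eta$, where $\eta$ is a weight of $E$. Let $t_i$ be integral affine coordinates on $\frac1NX^*$ centered at $\lambda_0$. Choose $m=O(|\lambda|)$ such that $|t_i|\leq m$ on the $W_G$-orbits of all the $\lambda+\eta$. Put
\[\ell_m=\prod_i\binom{m+t_i}{m}\binom{m-t_i}{m},\qquad z_m=\Bigl(\sum_{w\in W_G}\ell_m\circ w\Bigr)^{|W_G|}.\]
On the lattice points with all $|t_i|\leq m$, the polynomial $\ell_m$ is the characteristic function of $\lambda_0$. So the sum is $1$ at $\lambda_0$ and is $0$ at the other infinitesimal characters of $E\otimes V$.

Each primary summand of $E\otimes V$ is killed by the $|W_G|$th power of the corresponding maximal ideal of the center. Indeed, with a Verma module in place of $V$, the summand has a filtration with at most $|W_G|$ steps, each a sum of copies of one Verma module. The claim follows because the annihilator of the Verma module kills $V$ (Duflo's theorem, \cite{Dix} 8.4.3). The center acts on $V^0$ by scalars. Therefore $z=z_m$ acts on $E\otimes V$ as the projector onto $V^0$. By Lemma \ref{lem:center}, $\delta(|\lambda|)z\in D_{O(|\lambda|)}$.

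Let $E_k$ be a Weyl module in $E$, with basis $\xi_i$ and dual basis $\xi_i^*$. Let $\Delta$ be the product of the positive coroots. Bernstein's formula for the relative trace \cite{Ber} states that for $v\in V$
\[\sum_i(\xi_i^*\otimes1)\bigl(z(\xi_i\otimes v)\bigr)=\sum_\eta\dim E_\eta\cdot z(\lambda+\eta)\frac{\Delta(\lambda+\eta)}{\Delta(\lambda)}\,v.\]
For $w\neq1$, the vector $w\lambda_0-\lambda$ is longer than $\lambda_0-\lambda$, so it is not a weight of $E$. Only $\eta=\lambda_0-\lambda$ contributes, and we get
\begin{equation}\label{eq:trace}
\Delta(\lambda_0)v=\Delta(\lambda)\sum_i(\xi_i^*\otimes1)\bigl(z(\xi_i\otimes v)\bigr).
\end{equation}

Apply Lemma \ref{lem:fixed} to the Kostant lattices $L^0=V^0\cap(E_k\otimes L)$ and $V^0\cap(E_k\otimes L')$, and let $\fc$ be the resulting ideal. For $v\in L_n$ we have $\delta(|\lambda|)z(\xi_i\otimes v)\in L^0_{O(n+|\lambda|)}$. Hence
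\[\delta(n+|\lambda|)z(\xi_i\otimes v)\in\fc E_k\otimes L'.\]
Since $\Delta(\lambda)\in k$ and $\Delta(\lambda_0)$ takes finitely many nonzero values, \eqref{eq:trace} gives $\delta(n+|\lambda|)v\in\fc L'$. The other inclusion follows by symmetry.

Without Condition \ref{cond}, we obtain ideals $\fc_i$ over the rings $k_i$ of Lemma \ref{lem:cover}. Let $n_0$ be minimal with $V_{n_0}\neq0$, and let $\fc$ be the smallest fractional ideal with $L_{n_0}\subset\fc L'_{n_0}$. Its formation commutes with flat base change. The two inclusions for $n=n_0$ give $\delta(n_0+|\lambda|)\fc\subset\fc_i$ and $\delta(n_0+|\lambda|)\fc_i\subset\fc k_i$. We may therefore replace each $\fc_i$ by $\fc k_i$ and descend.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
By Wigner's lemma, $\lambda$ is the infinitesimal character of $E^*$. So it is regular and lies in $\rho_G+X^*\subset\frac12X^*$. The cochains take values in $E\otimes V_{O(|\lambda|)}$. Thus (2) follows from Theorem \ref{D}.

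The complex commutes with flat base change (\cite{Hay2} Corollary 3.2.10), so for (1) we may assume Condition \ref{cond}. Use the preceding proof with $\lambda_0=\rho_G$. The representation $E$ there is then the given one. Put $L^0=V^0\cap(E_k\otimes L)$ for the given $E_k$. The complex of $L^0$ involves only $K$-types of bounded size. By Lemma \ref{lem:fixed}, after rescaling it lies between fixed multiples of one of finitely many complexes. Hence a constant kills the torsion of $H^\bullet(\fg,K;L^0)$.

Let $\zeta_i$ be generators of the ideal of central elements acting by zero on the trivial module. Each $\zeta_i$ is null-homotopic on the projective resolution $U\otimes_{U(\fk_F)}\wedge^\bullet\fp_F$ of that module. The homotopies involve finitely many elements of $U$. So there is a constant $c\neq0$ such that the $c\zeta_i$ act by zero on $H^\bullet(\fg,K;E_k\otimes L)$.

In the polynomial ring $S$ of $X^*$, the $\zeta_i$ generate the ideal of the free orbit $W_G\rho_G$. The sequence $(1-z_m)_m\in\Sb$ vanishes on this orbit for large $m$. By Lemma \ref{lem:poly} (2) and the Chinese remainder theorem, $1-z_m=\sum\zeta_ih_{i,m}$ for large $m$, with $(h_{i,m})_m\in\Sb$. Averaging over $W_G$ makes the $h_{i,m}$ central. Lemma \ref{lem:center} then gives $\delta(m)h_{i,m}\in D_{O(m)}$.

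Now let $\omega$ be a cocycle with torsion class, and take $m=O(|\lambda|)$. Then
\[\delta(m)\omega=\delta(m)z_m\omega+\sum_i\zeta_i\,\delta(m)h_{i,m}\omega,\]
with the same factor $\delta(m)$ throughout. The first term is a cocycle of $L^0$ with torsion class. The second becomes a coboundary after multiplication by $c$. This proves (1).
\end{proof}

\begin{proof}[Proof of Variant \ref{F}]
Kostant's basis shows that $n!D_n$ lies in the $k$-subalgebra of $U$ generated by $\fg$, first for split $G$ and then in general by descent. Hence $n!D_nL\subset L$ for every $\fg$-stable lattice $L$. Moderateness or $D$-stability of the lattices is used in the proofs of Proposition \ref{prop:sandwich}, Theorem \ref{C}, Lemma \ref{lem:fixed}, Theorem \ref{D} and Corollary \ref{E}. In each of them it serves only to apply a bounded number of successive elements of $D_{O(n)}$, or of $D_{O(n+|\lambda|)}$ in the uniform statements. Each application now costs a factorial of the same order. A bounded product of such factorials and of factors $\delta(n)$ divides $(O(n))!$, since $m!\,m'!$ divides $(m+m')!$.
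\end{proof}

\subsection{Examples}\label{sec:ex}
Let $G=\mathrm{SL}_2$, let $\theta$ be conjugation by $\mathrm{diag}(1,-1)$, and let $K$ be the diagonal torus.

\begin{ex}[Optimality of the bounds]
The module $V=F[t]\,dt$ of differential forms on $\mathbb A^1\subset\mathbb P^1$ is a discrete series of weight two. Normalize the norm so that $t^{j-1}dt$ has size $j$. Put
\[L=k[t]\,dt,\qquad L'=d(k[t])=\bigoplus_{j\geq1}k\,jt^{j-1}dt,\qquad L''=\bigoplus_{j\geq1}k\,j!\,t^{j-1}dt.\]
Then $L$ and $L'$ are Kostant lattices, and the annihilator of $L_n/L'_n$ is generated by $\lcm(1,\dots,n)$. The lattice $L''$ is stable under $\fg$ and $K$, and the annihilator of $L_n/L''_n$ is generated by $n!$. All three lattices have the same part in $V_1$, so rescaling does not remove these discrepancies.
\end{ex}

\begin{ex}[Necessity of tameness]
Let $k=\bZ_p$ and $a\in\bZ_p\setminus\bZ$. The formal monomials $v_j=X^{a+j}Y^{a-j}$, $j\in\bZ$, span an irreducible principal series $V(a)$. Their $k$-span is a Kostant lattice. There is an isomorphism $V(a)\to V(-1-a)$ which multiplies the $j$th basis vector by $r_j$, where $r_0=1$ and
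\[\frac{r_j}{r_{j-1}}=\frac{a+j}{j-1-a}.\]
It gives a second Kostant lattice in $V(a)$. Suppose that these two lattices satisfy the conclusion of Theorem \ref{B} (2). Then $|v_p(a+j)-v_p(j-1-a)|$ grows at most logarithmically in $j\geq1$. The smaller of the two valuations is at most $v_p(2j-1)$. So both grow at most logarithmically, which means that $a$ is tame. Uniqueness therefore fails for every $p$-adic Liouville number $a$.
\end{ex}

\end{document}
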